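\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Differentiability in the order for fractional Poisson problems]
{A short proof of differentiability in the order for fractional Poisson problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the solution $u_s$ of
\[
(-\Delta)^s u_s=f\quad\text{in }\Omega,\qquad u_s=0\quad\text{on }\R^N\setminus\Omega,
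\]
for a bounded open $C^2$-set $\Omega\subset\R^N$, $N\ge2$, and a H\"older continuous source $f$. Jarohs, Salda\~na, and Weth proved that $s\mapsto u_s$ belongs to $C^1((0,1],L^\infty(\Omega))$, computed the derivative, and characterized when it is negative. We deduce their theorem from an exact formula for $u_s-u_t$ and one elementary bound for the Green function. The argument treats $s=1$ and $s<1$ together and does not assume the earlier result on $(0,1)$. The formula also gives the derivative at $s=1$ from above, with a $C^2$-boundary in place of a smooth one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N\ge2$, $\Omega\subset\R^N$ is a bounded open set of class $C^2$, and $f\in C^\alpha(\overline\Omega)$ with $\alpha\in(0,1)$. We are interested in how the weak solution $u_s$ of
\[
(D_s)\hspace{2cm}(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega
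\]
depends on $s$, up to the value $s=1$ at which the problem becomes local. The operator $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, and solutions are sought in
\[
\cH^s_0(\Omega):=\{u\in H^s(\R^N): u=0\text{ on }\R^N\setminus\Omega\}.
\]

Jarohs, Salda\~na, and Weth proved that $s\mapsto u_s$ is continuously differentiable, first on $(0,1)$ in \cite{JSW20} and then on $(0,1]$ in \cite{JSW23}. Related results for nonzero exterior data are obtained in \cite{JSW26}. Their formula for the derivative has two ingredients. One is the logarithmic Laplacian of Chen and Weth \cite{CW19}, applied to the extension $E_\Omega f$ of $f$ by zero:
\begin{equation}\label{loglap}
L_\Delta E_\Omega f(x)=c_N\int_{\R^N}\frac{f(x)1_{B_1(x)}(y)-E_\Omega f(y)}{|x-y|^N}\,dy+\rho_Nf(x),\qquad x\in\Omega,
\end{equation}
with $c_N=\pi^{-N/2}\Gamma(\frac N2)=2/|S^{N-1}|$ and $\rho_N=2\ln2+\frac{\Gamma'}{\Gamma}(\frac N2)+\Gamma'(1)$.

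The other is built from the Green function $G_s$ of $(-\Delta)^s$ in $\Omega$. For $z\in\Omega$, let $\omega_s^z$ be the measure $P_s(z,y)\,dy$ on $\R^N\setminus\Omega$ if $s<1$, and the measure $P_1(z,y)\,d\sigma(y)$ on $\partial\Omega$ if $s=1$, where
\[
P_s(z,y)=c_{N,s}\int_\Omega\frac{G_s(z,\zeta)}{|\zeta-y|^{N+2s}}\,d\zeta,\qquad
P_1(z,y)=-\partial_{\nu_y}G_1(z,y)
\]
are the Poisson kernels and $c_{N,s}=\frac{4^s\Gamma(N/2+s)}{\pi^{N/2}\Gamma(2-s)}s(1-s)$. The \emph{complementary Poisson kernel} of \cite{JSW23} is
\[
P_s^{\,c}(x,z):=c_N\int_{\R^N\setminus\Omega}\frac{\omega_s^z(dy)}{|x-y|^N},\qquad x,z\in\Omega,\ s\in(0,1].
\]
Our aim is a short proof of the following statement, which is \cite[Theorem 1.2]{JSW23}.

\begin{thm}\label{main}
The map $s\mapsto u_s$ belongs to $C^1((0,1],L^\infty(\Omega))$. For each $s\in(0,1]$, its derivative $v_s:=\partial_su_s$ lies in $L^\infty(\Omega)\cap\cH^s_0(\Omega)$ and is the unique weak solution of
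\[
(-\Delta)^sv_s=\LL_sf\quad\text{in }\Omega,\qquad v_s=0\quad\text{on }\R^N\setminus\Omega,
\]
where
\[
\LL_sf(x):=-L_\Delta E_\Omega f(x)-\int_\Omega P_s^{\,c}(x,z)f(z)\,dz.
\]
If $f\ge0$ and $f\not\equiv0$, then $v_s<0$ in $\Omega$ for all $s\in(0,1]$ if and only if $L_\Delta E_\Omega f\ge0$ in $\Omega$.
\end{thm}

For domains of class $C^\infty$, \cite[Theorem 1.4 and Section 3.2]{JSW23} adds that $v_1$ is also the derivative from above, and the authors expect that less smoothness suffices. Our method confirms this.

\begin{thm}\label{above}
As $h\to0^+$, we have $(u_{1+h}-u_1)/h\to v_1$ in $W^{1,p}_0(\Omega)$ for every $p\in[2,\infty)$, and hence in $L^\infty(\Omega)$.
\end{thm}

The proof of Theorem \ref{main} in \cite{JSW23} starts from the main theorem of \cite{JSW20} and passes to the limit $s\to1^-$ in the formula for $v_s$. It uses a convergence theorem for nonhomogeneous Dirichlet problems, bounds for $P_s$ that are uniform in $s$, integral estimates near the boundary, uniform H\"older estimates, and a formula for interchanging $(-\Delta)^s$ and $L_\Delta$. We need none of these results.

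The idea is as follows. In the whole space, $(-\Delta)^su_s=E_\Omega f-\mu_s$ with $\mu_s$ supported outside $\Omega$. Convolving with the Riesz kernel $F_h$ of order $2h$ lowers the order of this equation from $s$ to $t=s-h$. Since $u_s$ also satisfies the exterior condition of $(D_t)$, we expect
\begin{equation}\label{idea}
\frac{u_s-u_t}{h}=\int_\Omega G_t(\cdot,y)\Big[\frac{F_h*E_\Omega f-f}{h}-\frac{F_h*\mu_s}{h}\Big](y)\,dy .
\end{equation}
The bracket is bounded by $C\dist(y,\partial\Omega)^{-t}$, and the decay of $G_t$ at the boundary cancels this singularity. Thus $u_s$ is locally Lipschitz in $s$. This in turn makes the right-hand side of \eqref{idea} continuous in $(s,t)$ up to the diagonal, which is the $C^1$-property. We handle $\mu_s$ only through its mollifications, which are explicit in terms of $f$ and $u_s$. For this reason the concentration of $\mu_s$ on $\partial\Omega$ as $s\to1^-$ never has to be analyzed.

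Several ingredients have precedents. Riesz potentials and the limit $(F_h*E_\Omega f-f)/h\to-L_\Delta E_\Omega f$ are already central in \cite{JSW20}; see Lemma 4.2 there. The Green function bound goes back to \cite{CS98,K97}, whose comparison with the exterior of a ball we follow. A version that is uniform in $s$, from \cite{C99}, is also used in \cite{JSW23}. Estimating harmonic measure by inserting a bump function in Green's formula is a known device, see \cite[Section 3]{BKK08}, and writing a homogeneous kernel as an integral of dilated bumps is standard in harmonic analysis. All estimates that involve uniformity in $s$ are proved below.

Section \ref{sec:green} lists the classical facts that we use and proves the bound for the Green operator. Section \ref{sec:der} gives the precise form of \eqref{idea} and the proofs of both theorems.

\section{Uniform bounds for the Green operator}\label{sec:green}

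Put $\delta(x):=\dist(x,\R^N\setminus\Omega)$ and
\[
\cE_s(u,\phi):=\int_{\R^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat\phi}\,d\xi,\qquad
\G_sg(x):=\int_\Omega G_s(x,y)g(y)\,dy,
\]
where $\G_sg=0$ outside $\Omega$. A weak solution of $(-\Delta)^su=g$ is a function $u\in\cH^s_0(\Omega)$ with $\cE_s(u,\phi)=\int_\Omega g\phi$ for all $\phi\in\cH^s_0(\Omega)$. Consistently with this, we set $u_0:=E_\Omega f$.

We use four classical facts, each concerning one fixed $s\in(0,1]$. For (F2)--(F4) in the case $s=1$, see \cite{GT}.

\begin{itemize}
\item[(F1)] $C_c^\infty(\Omega)$ is dense in the Hilbert space $(\cH^s_0(\Omega),\cE_s)$, and Hardy's inequality $\|\delta^{-s}\phi\|_{L^2(\Omega)}^2\le C(s,\Omega)\,\cE_s(\phi,\phi)$ holds in this space \cite[Sections 1.4.2 and 1.4.4]{Gr}. (For $s<1$, including $s=\frac12$, the inequality follows by restricting the Gagliardo integral to $\Omega\times(\R^N\setminus\Omega)$.)

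\item[(F2)] $G_s$ is symmetric, nonnegative, and positive near the diagonal of $\Omega\times\Omega$. For $g\in L^\infty(\Omega)$, the function $\G_sg$ is continuous and is the weak solution of $(-\Delta)^su=g$ \cite{BKK08,RS14}.

\item[(F3)] If $\Omega\cap B_R(0)=\emptyset$, then $G_s$ is bounded by the Green function of the exterior of this ball:
\[
G_s(x,y)\le\frac{c_N|x-y|^{2s-N}}{4^s\Gamma(s)^2}\int_0^\lambda\frac{\tau^{s-1}\,d\tau}{(1+\tau)^{N/2}},\qquad
\lambda=\frac{(|x|^2-R^2)(|y|^2-R^2)}{R^2|x-y|^2}.
\]
The right-hand side is the Kelvin transform \cite{BZ06} of the explicit Green function of the ball \cite[Section 2]{BKK08}.

\item[(F4)] Each $\omega_s^z$ is a probability measure, and Green's formula
\[
\phi(z)=\G_s[(-\Delta)^s\phi](z)+\int\phi\,d\omega_s^z
\]
holds for $\phi\in C_c^\infty(\R^N)$ and $z\in\Omega$ \cite[Section 2]{BKK08}.
\end{itemize}

The letter $C$ denotes constants that may depend on $\Omega$, $f$, $\alpha$, and on the auxiliary data $\eps$, $p$, $\eta$ once these are fixed. They never depend on the orders $s,t,h$.

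\begin{lemma}\label{green}
For $s\in(0,1]$ and distinct $x,y\in\Omega$,
\[
G_s(x,y)\le Cs\,\delta(y)^s|x-y|^{s-N}.
\]
Consequently, $|u_s|\le C\delta^s$ in $\R^N$.
\end{lemma}

\begin{proof}
There is $R=R(\Omega)>0$ such that every point of $\partial\Omega$ is touched by an exterior ball of radius $R$. Take the ball at a boundary point nearest to $y$, and make its center the origin. Then $|y|-R\le\delta(y)$ and $|x|-R\le\delta(y)+|x-y|$. With $q:=\delta(y)/|x-y|$, this gives $\lambda\le Cq(1+q)$ in (F3), so $\min\{\lambda,\lambda^{1/2}\}\le Cq$. Since $(1+\tau)^{-N/2}\le\min\{1,\tau^{-s/2}\}$, the integral in (F3) is at most
\[
\frac2s\min\{\lambda,\lambda^{1/2}\}^s\le\frac Cs\,q^s.
\]
As $\Gamma(s)^{-2}\le Cs^2$, the first claim follows. The second follows by symmetry and integration in $x$.
\end{proof}

\begin{lemma}\label{operator}
Fix $\eps\in(0,\frac12)$ and put $p=N/\eps$. If $t\in[2\eps,1]$ and $\delta^tg\in L^\infty(\Omega)$, then
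\begin{equation}\label{Lp}
\|\G_tg\|_{L^\infty(\Omega)}\le C\|\delta^tg\|_{L^p(\Omega)},
\end{equation}
with $C$ independent of $g$. Moreover, $\G_tg$ is continuous and is the unique weak solution of $(-\Delta)^tu=g$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}, $G_t(x,y)\le C\delta(y)^t|x-y|^{2\eps-N}$. H\"older's inequality gives \eqref{Lp}, because $(N-2\eps)p'<N$. By (F1), the functional $\phi\mapsto\int_\Omega g\phi$ on $\cH^t_0(\Omega)$ has norm at most $C(t,\Omega)\|\delta^tg\|_{L^2(\Omega)}$, so there is a unique weak solution $u$. The bounded functions $g_n=g1_{\{\delta>1/n\}}$ satisfy $\delta^t(g_n-g)\to0$ in $L^p(\Omega)\subset L^2(\Omega)$. Hence, by (F2), the continuous functions $\G_tg_n$ converge to $u$ in $\cH^t_0(\Omega)$. By \eqref{Lp}, they converge uniformly to $\G_tg$.
\end{proof}

\section{The derivative of the solution map}\label{sec:der}

\subsection{Comparison of two orders}

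We work on the set
\[
\cT:=\{(s,t):0\le t\le1,\ 0\le s-t\le\tfrac12\}\qquad\text{and write }h:=s-t.
\]
Values $s>1$ are needed only for Theorem \ref{above}. For $h\in(0,\frac12]$, the multiplier $|\xi|^{-2h}$ is the convolution with the Riesz kernel \cite[Chapter V]{St70}
\[
F_h(y)=h\,k(h)|y|^{2h-N},\qquad k(h):=\frac{\Gamma(\frac N2-h)}{4^h\pi^{N/2}\Gamma(1+h)}.
\]
The function $k$ is smooth on $[0,\frac12]$, with $k(0)=c_N$ and $k'(0)=-c_N\rho_N$.

We first treat the contribution of $f$ to \eqref{idea}. On $\Omega$, set
\[
A_h:=\frac{F_h*E_\Omega f-f}{h}\quad\text{for }h>0,\qquad A_0:=-L_\Delta E_\Omega f.
\]
Since $\int_{B_1}F_h=k(h)/c_N$, we have for $h>0$
\[
A_h(x)=k(h)\int_{\R^N}\frac{E_\Omega f(y)-f(x)1_{B_1(x)}(y)}{|x-y|^{N-2h}}\,dy+\frac{k(h)-k(0)}{c_Nh}f(x).
\]
The numerator in the integral is bounded, vanishes for $|x-y|>1+\diam\Omega$, and is $O(|x-y|^\alpha)$ for $|x-y|<\min\{1,\delta(x)\}$. Hence, by \eqref{loglap} and dominated convergence,
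\begin{equation}\label{A}
h\mapsto A_h(x)\text{ is continuous on }[0,\tfrac12],\qquad |A_h(x)|\le C(1+|\ln\delta(x)|).
\end{equation}

For the contribution of $\mu_s$, fix a radial function $\eta=\tilde\eta(|\cdot|)\in C_c^\infty(B_1)$ with $\eta\ge0$, $\eta\not\equiv0$, and put $\eta_r:=r^{-N}\eta(\cdot/r)$. The substitution $\tau=|y|/r$ shows that, for $y\neq0$,
\begin{equation}\label{bumps}
k(h)|y|^{2h-N}=b(h)\int_0^\infty r^{2h-1}\eta_r(y)\,dr,\qquad
b(h):=\frac{k(h)}{\int_0^1\tau^{N-2h-1}\tilde\eta(\tau)\,d\tau},
\end{equation}
and $b$ is continuous on $[0,\frac12]$. By Fourier inversion, $s\mapsto(-\Delta)^s\eta$ is continuous from $[0,\frac32]$ to $L^\infty(\R^N)$. For $|z|\ge2$ we have $(-\Delta)^s\eta(z)=-c_{N,s}\int\eta(y)|z-y|^{-N-2s}dy$; for $s>1$ this follows by applying $-\Delta$ to the formula for $s-1$. Therefore
\begin{equation}\label{decay}
|(-\Delta)^s\eta(z)|\le C(1+|z|)^{-N-2s}\qquad\text{for }z\in\R^N,\ s\in[0,\tfrac32].
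\end{equation}
For $x\in\Omega$ and $r>0$, the mollification of $\mu_s=E_\Omega f-(-\Delta)^su_s$ is
\begin{equation}\label{m}
\begin{split}
m_s(x,r)&:=(\eta_r*E_\Omega f)(x)-\big(u_s*(-\Delta)^s\eta_r\big)(x)\\
&\phantom{:}=(\eta_r*E_\Omega f)(x)-r^{-2s}\int_{\R^N}u_s(x+rz)\,(-\Delta)^s\eta(z)\,dz.
\end{split}
\end{equation}
It satisfies
\begin{equation}\label{crude}
m_s(x,r)=0\quad\text{for }r\le\delta(x),\qquad |m_s(x,r)|\le Cr^{-N}\big(1+r^{-2s}\|u_s\|_{L^1}\big).
\end{equation}
The first assertion is $(D_s)$ tested with $\eta_r(x-\cdot)$, and the second follows from the boundedness of $(-\Delta)^s\eta$. As $2h\le1<N$, we may now define the bracket in \eqref{idea} by
\begin{equation}\label{g}
g_{s,t}(x):=A_h(x)-b(h)\int_{\delta(x)}^\infty r^{2h-1}m_s(x,r)\,dr,\qquad x\in\Omega,\ (s,t)\in\cT.
\end{equation}

\begin{prop}\label{identity}
For $(s,t)\in\cT$ and $\phi\in C_c^\infty(\Omega)$,
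\begin{equation}\label{weak}
\cE_t(u_s-u_t,\phi)=(s-t)\int_\Omega g_{s,t}\,\phi\,dx.
\end{equation}
Moreover, $g_{s,s}=\LL_sf$ for $s\in(0,1]$, and $g_{0,0}=-L_\Delta E_\Omega f$.
\end{prop}

\begin{proof}
For \eqref{weak} we may assume $h>0$. Comparing symbols, $(-\Delta)^t\phi=F_h*(-\Delta)^s\phi$. By \eqref{bumps} and \eqref{m},
\begin{align*}
\cE_t(u_s,\phi)&=h\,b(h)\int_0^\infty r^{2h-1}\int_{\R^N}u_s\,\big(\eta_r*(-\Delta)^s\phi\big)\,dx\,dr\\
&=h\,b(h)\int_0^\infty r^{2h-1}\int_\Omega\big(\eta_r*E_\Omega f-m_s(\cdot,r)\big)\phi\,dx\,dr
=\int_\Omega(f+h\,g_{s,t})\,\phi\,dx.
\end{align*}
Fubini's theorem applies in the first equality because $u_s\in L^1$ and $(-\Delta)^s\phi\in L^1\cap L^\infty$, so that $F_h*|(-\Delta)^s\phi|$ is bounded. It applies in the last one by \eqref{crude}, since $\delta$ is bounded below on the support of $\phi$. Subtracting $\cE_t(u_t,\phi)=\int_\Omega f\phi$ gives \eqref{weak}.

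Next, let $s\in(0,1]$. Apply (F4) to $\eta_r(x-\cdot)$ and integrate against $f(z)\,dz$. By the symmetry of $G_s$,
\[
m_s(x,r)=\int_\Omega f(z)\int\eta_r(x-y)\,\omega_s^z(dy)\,dz.
\]
Now integrate against $b(0)\,dr/r$ and use \eqref{bumps} with $h=0$. The result is $\int_\Omega P_s^{\,c}(x,z)f(z)\,dz$, and the integrals converge absolutely because $0<P_s^{\,c}(x,z)\le c_N\delta(x)^{-N}$. Thus $g_{s,s}=\LL_sf$. Finally, $m_0=0$, so $g_{0,0}=A_0$.
\end{proof}

For $\eps\in(0,\frac12)$, let
\[
\cT_\eps:=\{(s,t):2\eps\le t\le s\le1,\ s-t\le\eps\}\subset\cT.
\]

\begin{lemma}\label{source}
\textup{(i)} If $(s_n,t_n)\to(s,t)$ in $\cT$ and $u_{s_n}\to u_s$ in $L^1(\Omega)$, then $g_{s_n,t_n}\to g_{s,t}$ pointwise in $\Omega$.

\textup{(ii)} For fixed $\eps$, we have $|g_{s,t}|\le C\delta^{-t}$ in $\Omega$ for all $(s,t)\in\cT_\eps$.
\end{lemma}

\begin{proof}
(i) Since $(-\Delta)^{s_n}\eta\to(-\Delta)^s\eta$ uniformly, $m_{s_n}(x,r)\to m_s(x,r)$ for all $x$ and $r$. The claim follows from \eqref{A}, \eqref{crude}, and dominated convergence in \eqref{g}.

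(ii) For $r\ge\delta(x)$ we have $\delta(x+rz)\le r(1+|z|)$. Inserting $|u_s|\le C\delta^s$ and \eqref{decay} into \eqref{m}, we find
\[
|m_s(x,r)|\le C\min\{1,r^{-N}\}+Cr^{-s}\int_{\R^N}(1+|z|)^{-N-s}\,dz\le Cr^{-s}.
\]
Because $s-2h=t-h\ge\eps$, the integral in \eqref{g} is bounded by $C\delta(x)^{h-t}\le C\delta(x)^{-t}$. Also $|A_h|\le C\delta^{-t}$, by \eqref{A} and $t\ge2\eps$.
\end{proof}

\subsection{Orders up to one}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps\in(0,\frac12)$ and $p=N/\eps$, and let $V(s,t):=\G_tg_{s,t}$ for $(s,t)\in\cT_\eps$. By Lemmas \ref{operator} and \ref{source}(ii), $V$ is bounded in $L^\infty(\Omega)$, and $V(s,t)\in\cH^t_0(\Omega)$ is the unique weak solution with source $g_{s,t}$. Since $u_s-u_t\in\cH^t_0(\Omega)$, identity \eqref{weak} and the density of $C_c^\infty(\Omega)$ give
\begin{equation}\label{key}
u_s-u_t=(s-t)\,V(s,t)\qquad\text{for }(s,t)\in\cT_\eps.
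\end{equation}
In particular, $s\mapsto u_s=\G_sf$ is continuous from $[2\eps,1]$ to $L^\infty(\Omega)$. As $f$ was an arbitrary H\"older function, the same holds for $s\mapsto\G_s\phi$ with $\phi\in C_c^\infty(\Omega)$.

We claim that $V:\cT_\eps\to L^\infty(\Omega)$ is continuous. Let $(s_n,t_n)\to(s,t)$ in $\cT_\eps$ and $\phi\in C_c^\infty(\Omega)$. By \eqref{Lp},
\[
\|V(s_n,t_n)-V(s,t)\|_{L^\infty}\le C\|\delta^{t_n}(g_{s_n,t_n}-\phi)\|_{L^p}+\|\G_{t_n}\phi-\G_t\phi\|_{L^\infty}+C\|\delta^t(g_{s,t}-\phi)\|_{L^p}.
\]
The middle term tends to zero. The first term tends to the third, by Lemma \ref{source} and bounded convergence. The third is arbitrarily small for a suitable $\phi$, since $C_c^\infty(\Omega)$ is dense in $L^p(\Omega,\delta^{tp}dx)$. This proves the claim.

By \eqref{key}, the difference quotients of $s\mapsto u_s$ therefore extend continuously to the diagonal. So this map is of class $C^1$ on $[2\eps,1]$, with
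\[
v_s=V(s,s)=\G_s\LL_sf.
\]
As noted above, this function is the unique weak solution with source $g_{s,s}=\LL_sf$. Since $\eps$ is arbitrary, only the assertion on the sign remains.

Let $f\ge0$, $f\not\equiv0$. If $L_\Delta E_\Omega f\ge0$, then $\LL_sf<0$ everywhere in $\Omega$, because $P_s^{\,c}>0$. Hence $v_s<0$ in $\Omega$ by (F2).

For the converse, take $t=0$ in \eqref{weak}. This gives $u_s-f=s\,g_{s,0}$ for $s\in(0,\frac12]$, at every point of $\Omega$ because both sides are continuous there. The functions $u_s$ are uniformly bounded by Lemma \ref{green}. By \eqref{A} and \eqref{crude}, $g_{s,0}(x)$ is then bounded in $s$ for each $x\in\Omega$. Hence $u_s\to f$ as $s\to0^+$, pointwise and in $L^1(\Omega)$, and Lemma \ref{source}(i) yields
\[
\lim_{s\to0^+}\frac{u_s(x)-f(x)}{s}=g_{0,0}(x)=-L_\Delta E_\Omega f(x)\qquad\text{for }x\in\Omega.
\]
If $v_s<0$ in $\Omega$ for all $s$, then $u_s(x)$ decreases in $s$, so $u_s(x)\le f(x)$. Thus $L_\Delta E_\Omega f\ge0$ in $\Omega$.
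\end{proof}

\subsection{Orders above one}

Lemma \ref{green} does not cover $s>1$. Instead, we regard \eqref{weak} with $t=1$ as a linear equation for $u_{1+h}$ and solve it by a Neumann series. This uses three more classical facts, valid for $1<p<\infty$.
\begin{itemize}
\item[(F5)] $\|w/\delta\|_{L^p(\Omega)}\le C\|\nabla w\|_{L^p(\Omega)}$ for $w\in W^{1,p}_0(\Omega)$ \cite[Section 1.4.4]{Gr}.
\item[(F6)] $-\Delta:W^{1,p}_0(\Omega)\to W^{-1,p}(\Omega)$ is an isomorphism \cite{JK95}.
\item[(F7)] The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R^N)$, and for all $r>0$ we have $\int|w(x+rz)|(1+|z|)^{-N-1}dz\le CMw(x)$ \cite[Chapters I and III]{St70}.
\end{itemize}
We keep the symbol $\G_1$ for the inverse in (F6), which is consistent with Lemma \ref{operator}. By (F6) and by (F5) with exponent $p'$,
\begin{equation}\label{W1p}
\|\G_1g\|_{W^{1,p}_0(\Omega)}\le C\|\delta g\|_{L^p(\Omega)}.
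\end{equation}

\begin{proof}[Proof of Theorem \ref{above}]
Fix $p\in[2,\infty)$ and let $h\in[0,\frac12]$. By \eqref{m} and \eqref{g}, $g_{1+h,1}=e_h+S_hu_{1+h}$, where
\begin{align*}
e_h(x)&:=A_h(x)-b(h)\int_{\delta(x)}^\infty r^{2h-1}(\eta_r*E_\Omega f)(x)\,dr,\\
S_hw(x)&:=b(h)\int_{\delta(x)}^\infty r^{-3}\int_{\R^N}w(x+rz)\,(-\Delta)^{1+h}\eta(z)\,dz\,dr.
\end{align*}
From \eqref{A} and $|\eta_r*E_\Omega f|\le C\min\{1,r^{-N}\}$ we get $|e_h|\le C(1+|\ln\delta|)$. For $w\in W^{1,p}_0(\Omega)$, extend $w$ and $w/\delta$ by zero. Using $\delta(x+rz)\le r(1+|z|)$, \eqref{decay}, and (F7), we obtain
\begin{equation}\label{max}
\delta\,|S_hw|\le CM(w/\delta)\qquad\text{in }\Omega.
\end{equation}
By (F5), (F7), and \eqref{W1p}, the operators $K_h:=\G_1S_h$ are therefore bounded on $W^{1,p}_0(\Omega)$, and likewise on $H^1_0(\Omega)$, uniformly in $h$.

For $h>0$, the quotient $d_h:=(u_{1+h}-u_1)/h$ lies in $H^1_0(\Omega)$, and \eqref{weak} with $t=1$ reads
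\[
(I-hK_h)\,d_h=\G_1(e_h+S_hu_1)=:w_h.
\]
As $h\to0^+$, we have $e_h+S_hu_1\to e_0+S_0u_1=\LL_1f$ pointwise, by \eqref{A} and dominated convergence. Also $\delta|e_h+S_hu_1|\le C$, by \eqref{max} and $|u_1|\le C\delta$. Hence $w_h\to v_1$ in $W^{1,p}_0(\Omega)$ by \eqref{W1p}.

For small $h$, we have $d_h=\sum_{j\ge0}(hK_h)^jw_h$ in $H^1_0(\Omega)$. The same series converges in $W^{1,p}_0(\Omega)$ and gives $\|d_h-w_h\|_{W^{1,p}_0(\Omega)}\le Ch$. Thus $d_h\to v_1$ in $W^{1,p}_0(\Omega)$. Choosing $p>N$ gives uniform convergence.
\end{proof}

\end{document}
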